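\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,a4wide,enumerate}
\newcommand{\TBR}{{\rm TBR}}
\newcommand{\cred}{\operatorname{cr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{observation}[theorem]{Observation}

\title{A kernel with fewer than $11k/3$ taxa for the tree bisection and reconnection distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kelk and Linz reduced two unrooted binary phylogenetic trees at tree bisection and reconnection (TBR) distance $k$ to a kernel with $11k-9$ taxa, and Kelk, Linz and Meuwese lowered this to $9k-8$. We give a kernel with at most $(11k-5)/3$ taxa. Our reduction rules work on pairs of forests. They rest on an exchange theorem that limits how a maximum agreement forest can break up a common subtree to which few edges are attached. A few dense configurations on three or four taxa survive this argument. We show that such a configuration can be reduced unless its neighbours are sparse, and the bound follows by discharging.
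\end{abstract}

\section{Introduction}

Different genes, or different methods of inference, often give different phylogenetic trees for the same set $X$ of taxa. The TBR distance $d_\TBR(T,T')$ measures the disagreement between two such trees. It is the number of times a tree must be cut in two and rejoined in order to turn $T$ into $T'$. Computing it is NP-hard \cite{AS,Hein}, so it is useful to shrink the input first. A \emph{kernel} is an equivalent instance, computable in polynomial time, whose size is bounded in terms of $k=d_\TBR(T,T')$.

Allen and Steel \cite{AS} obtained a kernel with $28k$ taxa by shortening common subtrees and common chains. Kelk and Linz proved that these two rules in fact give $15k-9$ \cite{KL19}, and then reached $11k-9$ with five further rules \cite{KL20}. Three more rules, due to Kelk, Linz and Meuwese \cite{KLM}, give $9k-8$. This is the smallest published bound that we know of; see also the account in \cite{KMI}.

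In this article we lower the bound to $(11k-5)/3$ (Theorem~\ref{t:main}). The starting point is that the blocks of an agreement forest have, on average, fewer than four edges attached to them in the two trees together. Counting these edges goes back to \cite{AS} and is also the basis of \cite{KMI}. Our exchange theorem shows that a common subtree with many taxa per attached edge contains a place where both trees can be cut safely. It extends the idea behind the chain preservation theorem of \cite{KL20} from chains to arbitrary common subtrees.

This is not enough to get below four taxa per block. Suppose that four consecutive taxa appear in the order $1,2,3,4$ in one tree and $2,1,4,3$ in the other. They have four attached edges, and an optimal forest may have to separate them. We call such a configuration a \emph{gate}. A second kind of exception is called a \emph{fork}. For both kinds we exploit the neighbouring blocks. A gate next to a dense common subtree can be simplified, and a fork makes one attached edge of its neighbour cheaper to cut.

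Several other ingredients have precedents. Passing from trees to forests is standard in branching algorithms \cite{Chen,WBZ}. Our splitting operation is modelled on the cluster reduction \cite{BSTW}. Rules that rearrange the trees or insert taxa were used in \cite{KLM}, and, as there, our kernel need not be a restriction of the input. We do not claim that $11/3$ is optimal. Moreover, one of our rules searches through sets of very large constant size, so the result concerns kernel size and not practical running time.

\section{Preliminaries}\label{s:prelim}

\noindent{\bf Trees and forests.}
A \emph{phylogenetic tree} is an unrooted tree whose leaves are labelled bijectively by taxa and whose other vertices have degree 3. A single vertex and a single edge are allowed. A \emph{forest} on $X$ is a disjoint union of phylogenetic trees whose taxon sets partition $X$. Vertices of degree 2 are suppressed after every deletion. An edge is \emph{inner} if both its ends have degree 3. A \emph{cherry} is a set of two taxa with a common neighbour, and the \emph{arm} of a taxon is its incident edge. If $B$ lies in one component of a forest $F$, then the \emph{embedding} $F[B]$ is the smallest subtree containing $B$, and $F|B$ is obtained from it by suppressing vertices of degree 2.\\

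\noindent{\bf Agreement forests.}
A \emph{pair} $P=(F,F')$ consists of two forests on $X$. All definitions and rules below are symmetric in $F$ and $F'$. An \emph{agreement set} is a non-empty set $B$ that lies in one component of each forest and satisfies $F|B=F'|B$. We write $S_B$ for this common tree. Each vertex of $S_B$ has an \emph{image} in each forest, and each edge of $S_B$ is represented by a path in each forest. Two agreement sets are \emph{separate} if their embeddings are vertex-disjoint in both forests.

An \emph{agreement forest} is a partition of $X$ into pairwise separate agreement sets, called \emph{blocks}. It is \emph{maximum} if it has the least possible number $\kappa(P)$ of blocks. A block \emph{uses} the edges of its two embeddings. To \emph{cut} an edge in an agreement forest is to replace the block that uses it, if there is one, by its taxa on either side of the edge. This gives an agreement forest with at most one more block.

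\begin{theorem}[{\cite[Theorem 2.13]{AS}}]
If $T$ and $T'$ are phylogenetic trees on $X$, then $d_\TBR(T,T')=\kappa(T,T')-1$.
\end{theorem}

\noindent Accordingly, with $c(F)$ the number of components of $F$, we put
$$d(P)=\kappa(P)-\min\{c(F),c(F')\}.$$

\noindent{\bf Ports and sides.}
A \emph{port} of an agreement set $B$ is an edge of $F$ or $F'$ with exactly one end in the embedding of $B$. Let $\delta(B)$ be the number of ports. A taxon is \emph{behind} a port if the path to it from the embedding begins with that port. A set separate from $B$ lies, in each forest, behind a single port or in another component. If $|B|\ge2$, each port meets the path representing one edge of $S_B$, and we say that it \emph{lies on} that edge.

Deleting an edge $\varepsilon$ of $S_B$ divides $B$ into two \emph{sides}. A side $D$ is an agreement set. Its ports are the ports of $B$ that lie on its side of $\varepsilon$, together with one \emph{new} port in each forest. If $|D|\geq2$, the two new ports lie on the same edge of $S_D$.

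A subtree $R$ of $S_B$ is always assumed to have an edge. Its \emph{boundary vertices} are those of degree at most 2 in $R$, and $s(R)$ is their number. The taxa whose path to $R$ ends at a given boundary vertex form a side of $B$. These $s(R)$ \emph{sides of $R$} partition $B$.\\

\noindent{\bf Elementary operations.}
We use four operations on pairs.
\begin{enumerate}[(O1)]
\item Delete an agreement set that has no ports.
\item Delete one taxon of a cherry common to $F$ and $F'$.
\item Delete an edge that is not used in some maximum agreement forest.
\item Suppose that a block of some maximum agreement forest uses edges $e$ of $F$ and $e'$ of $F'$, and that both divide it into the same sets $C_1$ and $C_2$. Delete $e$ and $e'$ without suppressing their ends. For $i=1,2$, join a new taxon $x_i$ in each forest to the end on the side of $C_i$. We call this \emph{splitting at $e$ and $e'$}.
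\end{enumerate}

\begin{lemma}\label{l:ops}
Operations (O1)--(O4) change $\kappa$ by $-1$, $0$, $0$ and $+1$, respectively. None of them increases $d$.
\end{lemma}
\begin{proof}
The claims about $\kappa$ are immediate for (O1) and (O3). In (O2) the deleted taxon can always be added to the block of its sibling. In (O4), replacing the block by $C_1\cup\{x_1\}$ and $C_2\cup\{x_2\}$ adds one block. Conversely, $x_1$ and $x_2$ lie in different blocks of any agreement forest of the new pair. Uniting these blocks and removing $x_1$ and $x_2$ gives an agreement forest of the old pair with fewer blocks. Finally, (O1) removes a component from each forest, (O4) adds one to each, and (O2) and (O3) remove none.\qed
\end{proof}

\noindent The \emph{trivial reduction} applies (O1) or (O2), or deletes by (O3) the arm of a taxon that is an isolated vertex of the other forest.

\section{The reduction rules}\label{s:rules}

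We first describe how an agreement forest $J$ can meet an agreement set $B$ with $|B|\ge2$. The non-empty intersections of $B$ with blocks of $J$ are the \emph{parts} of $B$. They span disjoint subtrees $S_B[W]$ of $S_B$. An edge of $S_B$ in none of these subtrees is a \emph{gap edge}.

Let $C$ be a block with part $W=C\cap B$. An \emph{attachment} of $W$ is a maximal subset $\Phi$ of $C\setminus W$ that is a side of $C$. Its ports are the ports of $B$ behind which it has a taxon. It is \emph{simple} if it has just one port $p$ in $F$ and one port $q$ in $F'$, and we then denote it by $(p,q)$. Its two \emph{entries} are the vertices of $F[W]$ and $F'[W]$ closest to $\Phi$. We regard each entry as a vertex of $S_B$ or as an interior point of an edge of $S_B$.

The attachment is \emph{straight} if both entries are interior to the same edge of $S_B$, in which case it is simple. Otherwise it is \emph{skew}, and its \emph{span} is the smallest path of $S_B$ containing both entries. Since $F|C=F'|C$, a span of positive length lies on the path representing a single edge of $S_W$. It also contains an end of a gap edge.

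A \emph{bypass} is a block disjoint from $B$, together with a forest in which its embedding meets that of $B$. Its ports are the ports of $B$ that it uses in that forest; there are at least two. Every port used in $J$ belongs to exactly one attachment or bypass. If an attachment or bypass has several ports in one forest, they lie on gap edges.

A \emph{region} is a connected component of the union of all gap edges and spans. The ports of a skew attachment or of a bypass all lie on one region. For a region $R$, let
\begin{itemize}
\item $N$ be the number of parts $W$ such that $S_B[W]$ meets $R$, so that $N\geq2$;
\item $a$ and $b$ be the numbers of skew attachments and of bypasses with ports on $R$;
\item $t$ be the total number of ports of these attachments and bypasses;
\item $a^*\le a$ be the number of edges of the trees $S_W$ whose path contains a span of positive length in $R$.
\end{itemize}
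If $B$ has no region, then it is contained in one block, has no bypass, and has only straight attachments.

We say that $B$ is \emph{forked} in $J$ if all its used ports belong to one attachment $\Phi$, and $\Phi$ has one port in one forest and $r\geq2$ ports in the other, where $r$ is the number of parts of $B$. Let $C$ be the block containing $\Phi$. The \emph{pivot} of $B$ is the vertex of $S_C$ at which $\Phi$ first branches, as seen from $C\cap B$. In the forest with $r$ ports, the image of the pivot lies in the embedding of $B$. This has the following consequence.

\begin{observation}\label{o:pivot}
Let $A$ be forked and separate from $B$. Then no image of the pivot of $A$ lies in the embedding of a part of $B$.
\end{observation}

\noindent Indeed, both images would otherwise lie in the embeddings of that part. So if an image of the pivot lies in an embedding of $B$, it lies on a gap edge. We then say that the region containing this edge \emph{catches} the pivot.

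Let $\cB$ be a family of pairwise separate agreement sets, each with at least two taxa. A maximum agreement forest is \emph{$\cB$-extremal} if it minimizes the total number of parts of the members of $\cB$. The following exchange theorem underlies all our rules. Its proof is in the appendix.

\begin{theorem}\label{t:exchange}
Let $J$ be $\cB$-extremal and let $R$ be a region of $B\in\cB$. Let $g$ be the number of other members of $\cB$ that are forked and whose pivot is caught by $R$. Then
\begin{enumerate}[(i)]
\item $s(R)\le N+a^*\le N+a$;
\item $t\ge N+a+b+g$;
\item if $a=1$, $b=0$, and the skew attachment has two ports in each forest, then $N=2$.
\end{enumerate}
\end{theorem}

We record two further tools. Let $v$ be an end of an edge $\varepsilon$ of $S_B$. By \emph{splitting at $(\varepsilon,v)$} we mean splitting at the two edges that start at the images of $v$ and run along $\varepsilon$. This is \emph{proper} if at least one of these edges is inner.

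\begin{lemma}\label{l:safe}
If $\varepsilon$ lies in no region for some maximum agreement forest, then splitting at $(\varepsilon,v)$ is an instance of (O4).
\end{lemma}
\begin{proof}
The edge $\varepsilon$ lies in $S_B[W]$ for some part $W$, so the block containing $W$ uses both edges. They divide $W$ in the same way. Each attachment of $W$ is straight or has a span avoiding $\varepsilon$. In either case it falls on the same side of both edges.\qed
\end{proof}

\noindent A \emph{star} $(p,p';q)$ is an attachment with two ports $p,p'$ in one forest and one port $q$ in the other.

\begin{lemma}\label{l:four}
Let $J$ be $\cB$-extremal. Suppose that $B\in\cB$ has at most two ports in each forest and at most two on each edge of $S_B$. If $B$ has a region, then it has two parts, one gap edge and no bypass, and its attachments are either one star or two simple skew attachments.
\end{lemma}
\begin{proof}
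By Theorem~\ref{t:exchange}(ii), every region has $t\ge N+a+b\geq 3$. So there is only one region, it meets all parts, and there is no straight attachment. If $N=2$, there is exactly one gap edge.

Suppose that $a+b=2$. Then $N=2$ and all four ports are used. A bypass would use both ports of one forest, so there would be a second bypass in the other, and all four ports would lie on the gap edge. Hence $a=2$.

Suppose that $a+b=1$. Since $t\ge3$, we have $a=1$. If $t=4$, then $N=2$ by Theorem~\ref{t:exchange}(iii), and again four ports lie on the gap edge. Hence $t=3$ and $N=2$.\qed
\end{proof}

\subsection{Credit, forks and gates}\label{s:credit}

Suppose that each port of an agreement set $B$ has a weight, and let $w(B)$ be the total. The \emph{credit} of $B$ is
$$\cred(B)=w(B)-3|B|-5.$$
A side of $B$ inherits these weights, and its two new ports have weight 4. We call $B$ \emph{critical} if its credit is negative and each of its sides has non-negative credit. It is \emph{plainly critical} if this holds when all ports have weight 4.

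A \emph{fork} is a plainly critical set $A$ with $|A|=\delta(A)\in\{3,4\}$ that has exactly one port in one of the forests, and no other port on the same edge of $S_A$. This port is its \emph{handle}.

A \emph{gate} is an agreement set $G$ on four taxa, with cherries $G_L$ and $G_R$ in $S_G$, and with exactly four ports. It must be possible to name the ports $L,R$ in $F$ and $L',R'$ in $F'$ so that the following hold.
\begin{itemize}
\item $L$ and $L'$ lie on two different edges among the arms of $G_L$ and the central edge.
\item $R$ and $R'$ lie on two different edges among the arms of $G_R$ and the central edge.
\item If both ports of one forest lie on the central edge, then $L$ (or $L'$) is the one nearer $G_L$.
\end{itemize}
Once $G_L$ is chosen, the naming is unique. The gate is \emph{doubled} if the central edge carries two ports of one forest, \emph{mixed} if it carries a port of each forest, and \emph{pure} otherwise. Every gate is plainly critical. With weights 4, a fork has credit $-2$ or $-1$ and a gate has credit $-1$.

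From now on, $\cA$ denotes a family of pairwise separate forks and gates, and $B$ is separate from all of them. The \emph{$\cA$-weight} of a port of $B$ is
$$2 \text{ if it is the handle of a fork in $\cA$},\qquad \tfrac{15}4 \text{ if it is a port of a gate in $\cA$},\qquad 4\text{ otherwise}.$$
Credit and criticality refer to these weights, and ``handle'' means the handle of a fork in $\cA$. Ports that are not handles are \emph{ordinary}, and $o(B)$ is their number. For a subtree $R$ of $S_B$, let $w(R)$ and $o(R)$ be the weight of the ports on $R$ and the number of ordinary ports on $R$.

If $D_1,\dots,D_s$ are the sides of $R$, then $w(B)\ge w(R)+\sum_i(w(D_i)-8)$. Therefore
$$\cred(B)\ge w(R)-3s-5+\sum_i\cred(D_i).$$
For a critical set this gives
\begin{equation}\label{e:credit}
w(R)+\sum_i\cred(D_i)<3s(R)+5 .
\end{equation}
Ordinary ports have weight at least $15/4$ and $s(R)\geq2$, so a critical set also satisfies
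\begin{equation}\label{e:ports}
o(R)<\tfrac45s(R)+\tfrac43,\qquad\text{and in particular}\qquad o(R)\le s(R).
\end{equation}
If $B$ is plainly critical and $J$ is extremal for a family containing $B$, then \eqref{e:ports} and Theorem~\ref{t:exchange} give $t\le o(R)\le s(R)\le N+a^*\le N+a\le t-b$ for every region. Hence
\begin{equation}\label{e:equal}
b=0\qquad\text{and}\qquad t=o(R)=s(R)=N+a^*=N+a .
\end{equation}
Here all ports count as ordinary. As $t>0$, we also have $a\ge1$.

\begin{lemma}\label{l:fork}
Let $J$ be $\cB$-extremal and let $A\in\cB$ be a fork. If the handle of $A$ is used, then $A$ is forked.
\end{lemma}
\begin{proof}
Every attachment of $A$ uses the handle, so there is at most one, and it is not straight. A used handle therefore lies on a region. By \eqref{e:equal} there is no bypass and no other region, and the attachment has $N+1$ ports.\qed
\end{proof}

Suppose that a block $C$ uses the handle of such a fork $A$. The taxa of $C$ on the side of $A$ form a part of $A$. Moving from the handle away from $A$, the first branch vertex of the embedding of $C$ is an image of the pivot.

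A \emph{wire} is a bypass with exactly two ports, exactly one of which is a handle.

\begin{lemma}\label{l:handles}
Let $\cB$ contain $B$ and the forks of $\cA$, and let $J$ be $\cB$-extremal. No straight attachment of $B$ uses a handle. For a region $R$ of $B$, let $t^\circ$ be the number of ordinary ports among the $t$, and let $b^\circ$ be the number of bypasses on $R$ that are not wires. Then
$$o(R)\ge t^\circ\ge N+a+b^\circ\ge s(R).$$
The middle inequality is strict if $R$ catches the pivot of a member of $\cB$ that is not a fork of $\cA$.
\end{lemma}
\begin{proof}
Let a block $C$ use a port $Q$ of $B$ that is the handle of $A\in\cA$. If $C$ meets $B$, or if $Q$ belongs to a bypass with at least three ports, then the first branch vertex after $Q$ lies in the embedding of $B$. By Observation~\ref{o:pivot} it comes before any part of $B$ is reached. So $Q$ lies on a gap edge, and its region catches the pivot of $A$.

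Otherwise $Q$ belongs to a bypass with two ports. If the other port were the handle of a fork $A'$, the pivot of $A$ would lie in the embedding of a part of $A'$, contrary to Observation~\ref{o:pivot}. So this bypass is a wire.

Thus each of the $t-t^\circ$ handles accounts for a different one of the $b-b^\circ$ wires or the $g$ caught pivots. The lemma now follows from Theorem~\ref{t:exchange}.\qed
\end{proof}

\subsection{The split reduction}

Let $\varepsilon$ be an edge of $S_B$, with end $v$, such that $o(R)<s(R)$ for every subtree $R$ of $S_B$ containing $\varepsilon$. If splitting at $(\varepsilon,v)$ is proper, the \emph{split reduction} performs it.

\begin{lemma}
The split reduction is an instance of (O4).
\end{lemma}
\begin{proof}
By Lemma~\ref{l:handles}, $\varepsilon$ lies in no region of a suitable extremal forest. Apply Lemma~\ref{l:safe}.\qed
\end{proof}

\subsection{The small-set reduction}

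A side $D$ is \emph{dense} if $o(D)\le|D|$. A single taxon is never a dense side. If no side $D_i$ of a subtree $R$ is dense, then
\begin{equation}\label{e:sparse}
o(R)\le o(B)-\sum_i(o(D_i)-2)\le o(B)-|B|+s(R).
\end{equation}
A set on four taxa with two ports in each forest is \emph{lopsided} if one arm carries both ports of one forest, and the arms of the opposite cherry carry exactly one port between them. This last port is its \emph{lone port}. No gate is lopsided.

\begin{lemma}\label{l:quartet}
Let $B\in\cB$ be plainly critical, with four taxa and two ports in each forest. If $B$ has a region in a $\cB$-extremal forest, then one of the following holds.
\begin{enumerate}[(i)]
\item $B$ is a gate, and its attachments are $(L,L')$ and $(R,R')$.
\item $B$ is a doubled gate, and its only attachment is a star using both ports on the central edge.
\item $B$ is lopsided, and its lone port is not used.
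\end{enumerate}
\end{lemma}
\begin{proof}
By criticality, the arms of each cherry carry at least one port, and the edges within each side of three taxa carry at least two. So no edge carries more than two ports, and Lemma~\ref{l:four} applies.

Suppose that there are two simple attachments. Then $a^*=2$ by \eqref{e:equal}. If one part had three taxa, all spans of positive length would pass through the end of the gap edge in that part, and we would have $a^*\le1$. So the parts are the two cherries. Each has one attachment, with a span of positive length, and the two attachments are disjoint. This is (i).

Suppose that there is a star. The region then has three sides by \eqref{e:equal}, so one of them is a cherry. By \eqref{e:credit} this side has credit less than 2, so its arms carry exactly one port. That port is not on the region and is not used. The gap edge carries both ports of one forest. If it is the central edge, we have (ii). Otherwise it is an arm of the other cherry, and we have (iii).\qed
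\end{proof}

Let $B$ be plainly critical, with $|B|\ge2$, $\delta(B)\geq1$ and no dense side (all ports counting as ordinary). Assume that $B$ is neither a fork nor a gate. The \emph{small-set reduction} does the first of the following that applies.
\begin{enumerate}[(a)]
\item If $B$ is lopsided, delete its lone port.
\item If $|B|\ge3$, choose an edge $\varepsilon$ of $S_B$ that carries a port and an end $v$ of $\varepsilon$ of degree 3. Split at $(\varepsilon,v)$, which is proper.
\item If all ports of $B$ are in one forest, delete one of them.
\item Otherwise $B$ is a common cherry, since $\delta(B)\le|B|=2$. Apply (O2).
\end{enumerate}

\begin{lemma}
The small-set reduction is an instance of (O2), (O3) or (O4).
\end{lemma}
\begin{proof}
Take a $\{B\}$-extremal forest. In case (a), the lone port cannot belong to a straight attachment, so it is unused by Lemma~\ref{l:quartet}. In the other cases it suffices to show that $B$ has no region. Then (b) is covered by Lemma~\ref{l:safe}, and in (c) no port is used.

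Suppose that there is a region. Equations \eqref{e:equal} and \eqref{e:sparse} give $\delta(B)\ge|B|\geq s(R)\geq3$. Since the credit is negative, $\delta(B)=|B|\in\{3,4\}$. As $a\ge1$, there are ports in both forests. By Lemma~\ref{l:quartet} there are not two in each, so one forest has a single port $q$, and $a=1$.

Since $B$ is not a fork, another port $p$ lies on the same edge as $q$. By \eqref{e:equal}, the skew attachment uses both $p$ and $q$. Their edge is a gap edge, because the attachment is not straight. So the two entries are the same vertex of $S_B$, and $a^*=0$. This contradicts \eqref{e:equal}.\qed
\end{proof}

\subsection{The handle reduction}

A vertex outside the embeddings of the members of $\cA$ is \emph{crowded} if two of its edges are handles and the third is a handle or a port of a gate in $\cA$. We call these three edges its ports. An \emph{obstacle} is a critical set or a crowded vertex.

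Suppose that some port of an obstacle $Z$ is a handle, and that none is a port of a gate in $\cA$. The \emph{handle reduction} deletes one such handle.

\begin{lemma}\label{l:handle-red}
The handle reduction is an instance of (O3).
\end{lemma}
\begin{proof}
Let $\cB$ consist of the forks of $\cA$, together with $Z$ if it is a set with at least two taxa. Take a $\cB$-extremal forest.

No block uses two handles that meet in a vertex. If the block branched at that vertex, both forks would have the same pivot, although they are separate. If it did not, the pivot of one fork would lie in the embedding of a part of the other. This settles the case of a crowded vertex. If $Z$ is a single taxon, the handle is unused, because the attachment of a forked set has at least two taxa.

Now let $|Z|\ge2$, and suppose that a handle is used. By Lemma~\ref{l:handles}, some region has $h=t-t^\circ\ge1$. By \eqref{e:credit},
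$$4t^\circ+2h<3s(R)+5\le3t^\circ+5.$$
Hence $t^\circ=2$ and $h=1$. Lemma~\ref{l:handles} now gives $a=b^\circ=0$. So all $t$ ports belong to wires, and $t^\circ=h$, a contradiction.\qed
\end{proof}

\subsection{The gate reduction}

The last rule may replace the embeddings of a gate by those of an agreement set $\{x,y,z\}$ on three new taxa, keeping the same four ports. There are two such replacements.
\begin{itemize}
\item In $Y_1$, the ports $L$ and $R'$ lie on the arm of $x$, $L'$ on the arm of $y$, and $R$ on the arm of $z$.
\item In $Y_2$, the ports $L$ and $R$ lie on the arm of $z$, with $R$ nearer to $z$. The port $L'$ lies on the arm of $x$, and $R'$ on the arm of $y$.
\end{itemize}
The set $Y_2$ replaces a gate with $L$ and $R$ on its central edge. If $L'$ and $R'$ are there instead, we exchange the roles of the forests in $Y_2$.

The \emph{gate reduction} has three forms. For a mixed gate, choose the names so that $L$ and $R'$ lie on the central edge.
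\begin{enumerate}[(a)]
\item Replace a mixed gate by $Y_1$.
\end{enumerate}
Now let $G\in\cA$ be pure or doubled, and suppose that one of its ports is also a port of an obstacle $Z$. By symmetry, let this port be $L$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $Z$ is a set lying behind $L'$, replace $G$ by $Y_1$ if it is pure and by $Y_2$ if it is doubled.
\item Otherwise, delete $L'$ if both $L$ and $R$ lie on the central edge, and delete $L$ if they do not.
\end{enumerate}

The replacements allow attachments that the gate does not. The next lemma shows that the obstacle excludes them.

\begin{lemma}\label{l:seal}
In the setting of (b) and (c), let $A$ be $G$, or its replacement in the modified pair. Let $\cB$ consist of $A$, the forks of $\cA$, and $Z$ if it is a set with at least two taxa. In a $\cB$-extremal forest, every attachment of $A$ that uses $L$ has a single port in $F'$, and $Z$ is a set lying behind that port.
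\end{lemma}
\begin{proof}
The replacement does not affect $Z$ or the forks, and we keep the weights of the ports of $Z$. Let $\Phi$ be the attachment and $C$ its block. By Lemma~\ref{l:four}, $\Phi$ is simple or a star.

Suppose first that $C$ contains no taxon of $Z$. Then $C$ runs from $L$ through $Z$ to a handle without branching. For a critical set, this holds because \eqref{e:ports} and Lemma~\ref{l:handles} give $b^\circ=0$. For a crowded vertex, it holds because $C$ cannot use both handles, as shown in the proof of Lemma~\ref{l:handle-red}. So the taxa of $C$ behind $L$ form a part $W$ of a fork, and the pivot of this fork is the vertex where $W$ joins the rest of $C$.

If $L$ is the only port of $\Phi$ in $F$, then $\Phi=W$. Now either $C\setminus W$ is a single taxon, which is impossible for a forked set, or the pivot lies in the embedding of $C\cap A$, contrary to Observation~\ref{o:pivot}. If $\Phi$ is a star $(L,R;q)$, then the region of $A$ catches the pivot, and Theorem~\ref{t:exchange}(ii) gives $3\ge2+1+1$. Both cases are impossible.

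Hence $Z$ is a set and $\Phi$ contains one of its taxa. If $\Phi$ has a single port in $F'$, then $Z$ lies behind it. Otherwise $\Phi$ is the star $(L',R';L)$, and $A$ is forked. The image of its pivot in $F$ lies on the path from $L$ to that taxon of $Z$. So $|Z|\geq2$ and a region of $Z$ catches the pivot. By Lemma~\ref{l:handles} this region has more ordinary ports than sides, contrary to \eqref{e:ports}.\qed
\end{proof}

\begin{lemma}
The gate reduction does not change $\kappa$ and does not increase $d$.
\end{lemma}
\begin{proof}
In (c), Lemma~\ref{l:seal} excludes the attachments $(L,L')$, $(L,R;L')$ and $(L',R';L)$. By Lemma~\ref{l:quartet}, the deleted port is then unused, so (c) is an instance of (O3).

In (a) and (b) the numbers of components do not change. Let $A$ be the gate or its replacement. Let $J$ be an extremal forest for the corresponding pair, with $\cB=\{A\}$ in (a), and with $\cB$ as in Lemma~\ref{l:seal} in (b). Let $J^\circ$ consist of the blocks outside $A$ after all four ports are cut. By Lemma~\ref{l:four}, either $A$ is a block and $|J|=|J^\circ|+1$, or $A$ has an attachment and $|J|=|J^\circ|$. We construct a forest of the same size for the other pair.

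The first case is immediate. In the second, we keep $J^\circ$ outside the attachments and rebuild as in the following table. The attachments are called $\Phi$, or $\Phi_1$ and $\Phi_2$ in the order listed. The table is written for doubled gates with $L$ and $R$ on the central edge, and the other case is symmetric.
\begin{center}\small
\begin{tabular}{l|l|l|l}
attachments & gate & $Y_1$ & $Y_2$\\\hline
$(L,L'),(R,R')$ & $G_L\cup\Phi_1,\ G_R\cup\Phi_2$ & $\{y,z\}\cup\Phi_1\cup\Phi_2,\ \{x\}$ & $\{x,z\}\cup\Phi_1\cup\Phi_2,\ \{y\}$\\
$(L,R')$ & $G\cup\Phi$ (mixed) & $\{x,y,z\}\cup\Phi$ & \\
$(L,R;L')$ & $G_L\cup\Phi,\ G_R$ (doubled) & & $\{x,y\}\cup\Phi,\ \{z\}$\\
$(L,R;R')$ & $G_R\cup\Phi,\ G_L$ (doubled) & & $\{x,y\}\cup\Phi,\ \{z\}$
\end{tabular}
\end{center}
Each entry gives an agreement forest with $|J^\circ|$ blocks. In the first row, the large block displays the quartet $\Phi_1y\,|\,z\Phi_2$ in both forests for $Y_1$, and $\Phi_1x\,|\,z\Phi_2$ for $Y_2$.

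By Lemma~\ref{l:quartet}, every possibility for a gate appears in the table, and its replacement has an entry in the same row. By Lemma~\ref{l:four}, the only possibility for $Y_1$ or $Y_2$ that is missing from the table consists of $(L,R')$ together with $(R,L')$. In (a) we treat this by the second row, and leave the attachment $(R,L')$ as a block of its own. In (b), the set $Z$ lies behind $L'$, so Lemma~\ref{l:seal} shows that $(L,R')$ does not occur at all.\qed
\end{proof}

\section{A smaller kernel for the TBR distance}\label{s:kernel}

Put $M=2^{26}$. A pair is \emph{exhaustively reduced} if none of the trivial, split, small-set, handle and gate reductions applies, where we consider only sets with at most $M$ taxa and families $\cA$ with at most $2M$ members. Our main result is the following.

\begin{theorem}\label{t:main}
There is a polynomial-time algorithm that, given two unrooted binary phylogenetic trees $T$ and $T'$ on $X$, either computes $d_\TBR(T,T')$, or returns an integer $\ell\ge0$ and two unrooted binary phylogenetic trees $T_r$ and $T_r'$ on a set $X_r$ such that
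$$d_\TBR(T,T')=d_\TBR(T_r,T_r')+\ell\qquad\text{and}\qquad |X_r|\le\frac{11\,d_\TBR(T_r,T'_r)-5}{3}.$$
\end{theorem}

\noindent We first show that forks and gates are the only sets of negative credit that survive the reductions. We then count the taxa of an exhaustively reduced pair, and finally turn the two forests back into trees.

\begin{lemma}\label{l:dense}
In an exhaustively reduced pair, a critical set has no dense side and has at most $17$ taxa.
\end{lemma}
\begin{proof}
Let $B$ be critical. If an edge divides $B$ into sides $D$ and $D'$, then $\cred(B)\ge\cred(D)+\cred(D')-11$. So every side has credit less than 11, and hence $o(D)<\frac45|D|+\frac{64}{15}$. It follows that every side with at least 17 taxa is dense. Deleting one taxon from $B$ leaves a side, so it suffices to prove that no side is dense.

Suppose that $W$ is an inclusion-minimal dense side. Let $\eta$ be the edge of $S_B$ that defines it, and let $v$ be the end of $\eta$ on the side of $W$. The set $W$ is not a cherry without ports on its arms, since that would have credit $-3$. So one of the other two edges at $v$, say $\varepsilon$, carries a port or leads to a vertex of degree 3. Splitting at $(\varepsilon,v)$ is proper. We claim that $o(R)<s(R)$ for every subtree $R$ containing $\varepsilon$.

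Suppose that $R$ contains $\varepsilon$ and at least one other edge at $v$. Let $R_1$ be the portion of $R$ on the side of $W$. The sides of $R$ inside $W$ partition $W$ and are not dense. If there are $s_1$ of them, then as in \eqref{e:sparse},
$$o(R_1)\le(o(W)-2)-(|W|-s_1)\le s_1-2.$$
If $\eta\notin R$, this gives $o(R)\le s(R)-3$. If $\eta\in R$, let $R_2$ be the rest of $R$, and let $s_2=s(R)-s_1\ge1$. The subtree $R_2$ has $s_2+1$ sides, so \eqref{e:ports} gives $o(R_2)<\frac45s_2+\frac{32}{15}<s_2+2$. Hence $o(R)\le s_1-2+s_2+1<s(R)$. Finally, if $\varepsilon$ is the only edge of $R$ at $v$, add the edge at $v$ other than $\varepsilon$ and $\eta$. This raises $s(R)$ by one, so the first case gives $o(R)\le s(R)-2$. The claim is proved.

If $|B|\le M$, the split reduction now applies to $B$. Here we keep only the members of $\cA$ that share a port with $B$. There are at most $2M$ of them, by the bound on the credit.

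If $|B|>M$, start from a side with at least $M$ taxa and pass repeatedly to the larger of its two child sides. We reach a side $D$ with $M/2\le|D|<M$. After 20 more steps we reach a side with at least 32 taxa, which is dense. Choose $W$ inside it. We show that the split reduction applies to $D$ and $\varepsilon$; again at most $2M$ members of $\cA$ are needed.

Let $\rho$ be the edge of $S_D$ that carries the new ports, and let $R$ be a subtree of $S_D$ containing $\varepsilon$. If $\rho\notin R$, then $R$ is a subtree of $S_B$ and the claim applies. If $\rho\in R$, then $R$ contains a path with at least 21 vertices, so $s(R)\ge21$. The corresponding subtree of $S_B$ has one more side and two fewer ordinary ports. By \eqref{e:ports}, $o(R)<\frac45s(R)+\frac{62}{15}<s(R)$. In both cases the pair is not exhaustively reduced.\qed
\end{proof}

\begin{lemma}\label{l:negative}
In an exhaustively reduced pair, let $B$ be separate from the members of $\cA$ and have negative credit. Then $B$ is a fork or a gate, and all its ports have $\cA$-weight 4.
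\end{lemma}
\begin{proof}
Pass repeatedly to a side of negative credit until a critical set $B_0$ is reached. By Lemma~\ref{l:dense}, it has at most 17 taxa and no dense side. There are no mixed gates. So if $B_0$ had a port of weight less than 4, the gate reduction or the handle reduction would apply. Hence $B_0$ is plainly critical.

If $|B_0|=1$ or $\delta(B_0)=0$, the trivial reduction applies. As the small-set reduction does not apply either, $B_0$ is a fork, a pure gate or a doubled gate. None of these has ports of both forests on one edge, whereas every side with at least two taxa does. Thus $B_0=B$.\qed
\end{proof}

\begin{lemma}\label{l:count}
If $P=(F,F')$ is an exhaustively reduced pair on $X$, then
$$3|X|\le11\kappa(P)-8c(F)-8c(F').$$
\end{lemma}
\begin{proof}
Let $J$ be a maximum agreement forest, with $\kappa$ blocks. A vertex of $F$ or $F'$ is \emph{free} if it lies in the embedding of no block. Contract the embeddings in $F$. If $F$ has $f_1$ free vertices, the result has $\kappa+f_1$ vertices and $c(F)$ components, and the free vertices have degree 3. So the blocks have $2\kappa-2c(F)-f_1$ ports in $F$. The same holds for $F'$. With $f$ the total number of free vertices,
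$$\sum_{B\in J}\delta(B)+f=4\kappa-2c(F)-2c(F').$$

Give each block $B$ the charge $4\delta(B)-3|B|-5$, and each free vertex the charge 4. The total charge is $11\kappa-8c(F)-8c(F')-3|X|$, and we must show that it is non-negative.

Let $\cA$ be the set of blocks that are forks or gates. Each fork in $\cA$ takes a charge of 2 from the block or free vertex at the other end of its handle. Each gate in $\cA$ takes $\frac14$ across each of its four ports.

By Lemma~\ref{l:negative}, applied to $B\in\cA$ and the family $\cA\setminus\{B\}$, no member of $\cA$ gives up any charge. So each ends with a non-negative charge. Any other block ends with its credit under the $\cA$-weights, which is non-negative by the same lemma. A free vertex that gives up more than 4 is crowded, and then the handle reduction or the gate reduction would apply. So all final charges are non-negative.\qed
\end{proof}

\begin{lemma}\label{l:join}
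Let $P$ be a pair on $X\neq\emptyset$ with $c=c(F)\ge c(F')=c'$. In polynomial time one can construct two phylogenetic trees at TBR distance $d(P)$. They have $|X|+c-1$ taxa if $c=c'$, and $|X|+c$ taxa otherwise.
\end{lemma}
\begin{proof}
We first make the numbers of components equal. Suppose that $j=c-c'\ge1$. Add the same tree, on a set $H$ of $j$ new taxa, to both forests. In $F$, join $j$ of the old components to this tree, one to the arm of each new taxon, subdividing edges as needed. (For $j=1$, attach the new taxon to an old component.) Both forests now have $c'+1$ components.

We claim that $\kappa$ increases by exactly one, so that $d$ is unchanged. This is clear for $j=1$. For $j\ge2$, take an $\{H\}$-extremal forest. The set $H$ has no ports in $F'$, and hence no attachments. Each port on a region $R$ lies on the arm of its own taxon, which is a boundary vertex of $R$. So $t\le s(R)\le N\le t-b$ by Theorem~\ref{t:exchange}. This gives $b=0$ and $t=0$, which is impossible. Thus $H$ has no region and is a block, as required.

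Now suppose that both forests have the same number of components, at least two. There are taxa $x$ and $y$ that lie in different components of both forests. In each forest, subdivide the arms of $x$ and $y$, using the taxon itself if it is isolated. Join the two resulting vertices to a new vertex, and attach a new taxon $z$ to it. The blocks of $x$ and $y$ can be merged with $z$, so $\kappa$ drops by at least one.

For the converse, put $B=\{x,y,z\}$ and take a $\{B\}$-extremal forest. The arms of $x$ and $y$ in $S_B$ each carry at most one port of each forest, and there are no other ports. By Lemma~\ref{l:four}, a region would have one gap edge and two simple skew attachments. If each attachment had both its ports on one arm, one of them would be straight. Otherwise both are attached to the part with two taxa, in opposite orders in $F$ and $F'$, which contradicts agreement. So $B$ lies in one block and has only straight attachments. Removing $z$ and dividing this block in two shows that $\kappa$ drops by exactly one. Thus $d$ is unchanged.

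Repeating this step produces two trees. The number of added taxa is $c-1$ if $c=c'$, and $j+c'=c$ otherwise.\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{t:main}.}
Starting from $(T,T')$, apply the reductions until the pair is exhaustively reduced. Each rule involves a bounded number of taxa, so an applicable one can be found in polynomial time.

Let $\mu$ be the number of vertices of degree 3 plus the number of inner edges, over both forests. No reduction increases $\mu$. A proper split and a replacement of a gate decrease it, and add at most a constant number of taxa and edges. Every other step deletes a taxon or an edge. So there are $O(|X|)$ steps.

Each step changes $\kappa$ by a known amount and does not increase $d$. We therefore obtain an exhaustively reduced pair $P$ on a set $X'$, and an integer $\ell\ge0$, with $d_\TBR(T,T')=d(P)+\ell$. If $X'$ is empty, the distance is $\ell$. Otherwise let $c\ge c'\geq1$ be the numbers of components of the two forests. Lemma~\ref{l:count} gives
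$$3|X'|\le 11d(P)+3c'-8c .$$
Construct $T_r$ and $T'_r$ by Lemma~\ref{l:join}. If $c=c'$, then $3|X_r|\le11d(P)-2c-3\le11d(P)-5$. If $c>c'$, then $3|X_r|\le11d(P)+3c'-5c\le11d(P)-7$.\qed

\section{Discussion and future work}

The best possible constant remains open. A kernel of the kind in Theorem~\ref{t:main} with at most $\alpha\,d_\TBR(T_r,T_r')$ taxa must have $\alpha\ge1$. It also yields an $\alpha$-approximation of the TBR distance, namely $\ell+|X_r|$. Such kernels for every $\alpha>1$ would therefore give a polynomial-time approximation scheme. We have not been able to reach $3k$, and we do not know whether our analysis is tight for the present rules.

Two configurations stand in the way of lowering the constant by our method. One has five taxa and five ports. The other has three taxa and four ports, one of which is a handle. Both have credit exactly zero, so both would join the forks and gates as exceptions. Unlike forks and non-mixed gates, they can occur as sides of larger sets, and then inequality \eqref{e:credit} loses the non-negativity on which our proofs depend.

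It would also be useful to remove the large constant $M$. It is needed only to locate split reductions, since the other rules are applied to sets with at most 17 taxa. Can these splits be found efficiently by dynamic programming, and do they help in practice?

\appendix
\section{Proof of Theorem~\ref{t:exchange}}

\noindent{\bf Part (i).}
A boundary vertex of $R$ is a leaf of $S_B$ or is incident with an edge outside $R$. Such an edge is not a gap edge. So every boundary vertex lies in $S_B[W]$ for some part $W$.

Fix a part $W$ that meets $R$, and consider the subtree $R\cap S_B[W]$. If it is a single vertex, it contains at most one boundary vertex. Otherwise it is a union of spans. Break it at the vertices that have degree 3 in $S_B[W]$. This gives $j$ paths, one for each edge of $S_W$ counted by $a^*$. An interior vertex of such a path has two edges on the path and a third that is a gap edge. It therefore has degree 3 in $R$. The $j$ paths form a tree and have $j+1$ distinct ends, so $S_B[W]$ contains at most $j+1$ boundary vertices. Summing over the $N$ parts proves (i).\\

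\noindent{\bf Part (ii).}
We modify $J$ in three steps.

\emph{Step 1.} Cut the $t$ ports of the skew attachments and bypasses on $R$. For each of these attachments and bypasses, the last port is no longer used once the others have been cut. So the number of blocks increases by at most $t-a-b$. The ports of straight attachments are not cut.

\emph{Step 2.} Merge the $N$ blocks that contain the parts meeting $R$. Let $W^*$ be the union of these parts. In each forest, the embedding of the merged block consists of the $N$ old embeddings and the paths representing the gap edges of $R$. After Step 1 no other block meets these paths. So the merged block is separate from all others.

We check that it is an agreement set. The set $W^*$ is one, being a subset of $B$. Every remaining attachment of one of the $N$ parts is straight or has a span that is vertex-disjoint from $R$. All branch vertices of $S_B[W^*]$ that were not already branch vertices of a part lie in $R$. Hence both entries of such an attachment lie on the same edge of $S_{W^*}$. Each edge of $S_{W^*}$ contains edges of at most one tree $S_B[W]$. So the attachments on it come from a single old block, and they occur in the same order in both forests. Thus we have an agreement forest, and this step saves $N-1$ blocks.

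\emph{Step 3.} Let $A$ be one of the $g$ forked members whose pivot is caught by $R$, and let $r$ be its number of parts. The pivot divides the old block containing it into a part $W$ of $A$ and the two halves $\Phi_1$ and $\Phi_2$ of the attachment. By Observation~\ref{o:pivot}, at most one of these three sets contains a taxon of $B$. Any path between two of them passes through the caught image of the pivot, which lies on a gap edge of $R$. Step 1 therefore separates the three sets from one another, and Step 2 does not reunite any two of them.

Now every part of $A$ is a block, and the single port of the attachment is unused. Its $r$ ports in the other forest fall into two non-empty groups, those of $\Phi_1$ and those of $\Phi_2$. No block uses ports from both groups. Cut all but one port in each group, which adds at most $r-2$ blocks. A block disjoint from $A$ cannot use exactly one port of $A$ in a forest, so no port of $A$ is now used. Merge the $r$ parts into the block $A$, which saves $r-1$ blocks. Doing this for each of the $g$ members in turn saves at least $g$ blocks in total.

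Every edge that we have cut is a port of a member of $\cB$, and so lies in the embedding of no member. Hence no part of any member has been divided, while the number of parts of $B$ has decreased. Since $J$ is $\cB$-extremal, the new forest must have more blocks than $J$. That is,
$$(t-a-b)-(N-1)-g\ge1,$$
which is (ii).\\

\noindent{\bf Part (iii).}
In each forest, the two ports of the attachment divide it into the two halves at its first branch vertex. These halves are the same in both forests. So Step 1 adds only two blocks. Applying Steps 1 and 2 as above gives $2-(N-1)\ge1$, and hence $N=2$.\qed

\end{document}
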